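\documentclass[a4paper,11pt]{article}
\usepackage[T5,T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\atoms}{\mathbb{A}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eval}{\mathrm{eval}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\drop}{\mathrm{drop}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\run}{\mathrm{run}}
\newcommand{\ask}{\mathsf{ask}}
\newcommand{\here}{\mathsf{here}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\both}{\mathsf{both}}
\newcommand{\fst}{\mathsf{fst}}
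\newcommand{\snd}{\mathsf{snd}}
\newcommand{\Nguyen}{{\fontencoding{T5}\selectfont Nguy\~\ecircumflex n}}

\title{Single-use function spaces as derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Single-use functions are functions that can move, test and discard atoms, but
cannot copy them. Boja\'nczyk, \Nguyen{} and Stefa\'nski showed that, once two
kinds of product are distinguished, these functions have function spaces, with
single-use evaluation and currying. Their proof is based on game semantics. We
give a short and elementary proof, which needs neither games nor normalisation
of programs. The function space is defined by rules like those for a
derivative, including the Leibniz rule, and currying comes from the chain rule.
\end{abstract}

\section{Introduction}

Atoms are objects that can be tested for equality and have no other structure;
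one can picture them as names, like John or Eve. A set built from atoms is
orbit-finite if only finitely many of its elements remain distinct when
renaming is allowed. Such sets serve as alphabets and state spaces for automata
over infinite alphabets~\cite{slightly}. What they lack is function spaces. The
functions from atoms to Booleans already include the characteristic functions
of all finite sets, and no renaming can change the size of a set.

One remedy~\cite{single-use,thesis} is to keep only the \emph{single-use}
functions, in which an atom cannot be copied and is consumed by any test that
looks at it. Stefa\'nski~\cite{thesis} coded these functions by decision trees,
and showed that the codes form an orbit-finite set. A function space should do
more than code functions, though: partial application should itself be
single-use. The following example shows the obstacle.

\begin{example}[Partial application]\label{ex:intro}
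Consider the function that inputs two atoms $x$ and $v$, and outputs
$\text{left}(x)$ if $v$ is Eve, and $\text{right}(x)$ otherwise. It is
single-use, since the test consumes $v$ and then $x$ is moved to the output.
Suppose that we have $x$ but are still waiting for $v$. The remaining
computation is described by
\begin{center}
``compare with Eve; if equal output $\text{left}(x)$, if not output
$\text{right}(x)$''.
\end{center}
To write this description down we must copy $x$, even though only one of the
copies will ever be used.
\end{example}

Boja\'nczyk, \Nguyen{} and Stefa\'nski~\cite{bns} removed this obstacle with
the two products of linear logic: $X\otimes Y$, where both components can be
used, and $X\with Y$, where only one can. Their main theorem says that the
resulting category has function spaces. To prove it, they interpret types as
games and functions as strategies, and store strategies of bounded length in a
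type. Since composition can make strategies longer, they also need a procedure
that shortens a strategy, and both this procedure and composition must be
implemented in a single-use way. We are not aware of any other proof. The same
paper suggests in a footnote that $\lambda$-terms might be used in place of
strategies; this would call for a normalisation theorem for a calculus with
sums and tests. A closely related result, the monoidal closure of a category of
copyless register updates~\cite{implicit}, has a more direct proof, but there
the contents of registers cannot be tested.

\paragraph{Contributions of this paper.}
We give a new proof of the main theorem of~\cite{bns}. It is contained in
Section~\ref{sec:derivatives}, and it uses only the definition of single-use
functions.

The idea is to follow one unknown value $v$ through a computation, and to treat
all other values as known. Since $v$ is never copied, it can be in at most one
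of the two components of a pair $W_1\otimes W_2$. Therefore, if $DW$ is the
type of values in $W$ that are waiting for $v$, then $D(W_1\otimes W_2)$
should be built from $DW_1\otimes W_2$ and $W_1\otimes DW_2$, as in the Leibniz
rule. We show that every single-use function $g\colon Y\to Z$ lifts to a
single-use function $Dg\colon DY\to DZ$, and currying is a special case of
this. Composition, which is the source of the difficulties in~\cite{bns}, is
now the easiest case, because liftings compose. Tests that do not involve $v$
are executed and not stored, so there is nothing to bound and nothing to
shorten.

Several ingredients are borrowed. The summand of the function space that holds
a pending test, with its two continuations joined by $\with$, comes
from~\cite{thesis,bns}. That values with one hole form a derivative was
observed by McBride~\cite{mcbride}, and Minamide~\cite{minamide} treated such
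values as linear functions. Lifting a program one primitive at a time is the
method of automatic differentiation, see e.g.~\cite{elliott}. What we add is
the observation that holes and pending tests together are closed under all
single-use functions, and thus give the entire function space.

The proof extends to atoms with finitely many additional relations
(Section~\ref{sec:beyond}), and yields a monoidal closed category after a
quotient (Appendix~\ref{app:quotient}). We also make two corrections to the
arXiv version of~\cite{bns}: one prime function is misprinted
(Remark~\ref{rem:misprint}), and the extension to infinite vocabularies does
not hold as stated (Section~\ref{sec:beyond}).

\section{Single-use sets and functions}

In this section we recall the definitions from~\cite{bns} and state the
theorem. Fix a countably infinite set $\atoms$ of atoms.

\subsection{Linear types and prime functions}

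\begin{definition}[Linear types]
The \emph{linear types}, or types for short, are given by the grammar
\[
X,Y \ ::=\ 1 \ \mid\ \atoms \ \mid\ X+Y \ \mid\ X\otimes Y \ \mid\ X\with Y .
\]
A type $X$ denotes a set $\sem X$: the type $1$ denotes $\{()\}$, the type
$\atoms$ denotes the atoms, $+$ denotes disjoint union, and both $\otimes$ and
$\with$ denote Cartesian product.
\end{definition}

We write $\iota_1(x)$ and $\iota_2(y)$ for elements of $X+Y$, we write $(x,y)$
for elements of $X\otimes Y$, and $x\with y$ for elements of $X\with Y$. The
Booleans are $1+1$.

\begin{definition}[Single-use functions]\label{def:single-use}
The \emph{single-use functions} $X\to Y$ are those functions
$\sem X\to\sem Y$ that can be obtained from the prime functions in
Table~\ref{tab:primes} by using the combinators in the same table.
\end{definition}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
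\emph{Prime functions}\\
equality test $\eq$ & $\atoms\otimes\atoms\to 1+1$ & is $a$ equal to $b$?\\
constant $a\in\atoms$ & $1\to\atoms$ & $()\mapsto a$\\
append $1$ & $X\to X\otimes 1$ & $x\mapsto(x,())$\\
discard & $X\otimes Y\to X$ & $(x,y)\mapsto x$\\
commutativity & $X\otimes Y\to Y\otimes X$ & $(x,y)\mapsto(y,x)$\\
associativity & $(X\otimes Y)\otimes Z\to X\otimes(Y\otimes Z)$
  & $((x,y),z)\mapsto(x,(y,z))$\\
distributivity & $X\otimes(Y_1+Y_2)\to (X\otimes Y_1)+(X\otimes Y_2)$
  & $(x,\iota_i(y))\mapsto\iota_i(x,y)$\\
co-projection $\iota_i$ & $X_i\to X_1+X_2$ & $x\mapsto\iota_i(x)$\\
projection $\pi_i$ & $X_1\with X_2\to X_i$ & $x_1\with x_2\mapsto x_i$\\
\midrule
\emph{Combinators}\\
$g_2\circ g_1$ & $X\to Z$ & $x\mapsto g_2(g_1(x))$\\
$g_1\otimes g_2$ & $X_1\otimes X_2\to Y_1\otimes Y_2$
  & $(x_1,x_2)\mapsto(g_1(x_1),g_2(x_2))$\\
$[g_1,g_2]$ & $X_1+X_2\to Y$ & $\iota_i(x)\mapsto g_i(x)$\\
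$\langle g_1,g_2\rangle$ & $X\to Y_1\with Y_2$ & $x\mapsto g_1(x)\with g_2(x)$\\
\bottomrule
\end{tabular}
\caption{The generators of single-use functions.}\label{tab:primes}
\end{table}

This is a shorter presentation of the class defined in~\cite{bns}, where the
last two combinators are replaced by
\[
g_1+g_2=[\iota_1\circ g_1,\iota_2\circ g_2]
\qquad\text{and}\qquad
g_1\with g_2=\langle g_1\circ\pi_1,g_2\circ\pi_2\rangle ,
\]
and where there are more primes. The additional primes are all derivable: the
identity (append $1$, then discard), the second projection of $\otimes$
(commute, then discard), the co-diagonal $[\id,\id]$, the diagonal
$\langle\id,\id\rangle$, commutativity $[\iota_2,\iota_1]$ and associativity
$[[\iota_1,\iota_2\circ\iota_1],\iota_2\circ\iota_2]$ of $+$, the distributive
law $\langle\id\otimes\pi_1,\id\otimes\pi_2\rangle$, and one more distributive
law, discussed below. Conversely, $[g_1,g_2]$ is $g_1+g_2$ followed by the
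co-diagonal, and $\langle g_1,g_2\rangle$ is the diagonal followed by
$g_1\with g_2$.

\begin{remark}[A misprint]\label{rem:misprint}
The last row of~\cite[Table~2]{bns} is a distributive law for $\with$ and $+$
whose defining clauses do not have the type printed next to them. The proof
in~\cite{bns} treats this prime as a tautology of affine logic, and so do we.
The two such distributive laws that are valid in affine logic,
\[
X+(Y\with Z)\to(X+Y)\with(X+Z)
\qquad\text{and}\qquad
(X\with Y)+(X\with Z)\to X\with(Y+Z),
\]
are derivable, as $\langle\id+\pi_1,\id+\pi_2\rangle$ and
$[\id\with\iota_1,\id\with\iota_2]$, so it does not matter which one is meant.
The printed clauses describe the inverse of the second law. This cannot be the
intended prime, because it makes the theorem false, see
Appendix~\ref{app:counter}.
\end{remark}

\paragraph{Definitions by clauses.}
We will define functions by clauses of the form
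$\textit{pattern}\mapsto\textit{expression}$. The patterns are obtained by
taking apart tensors and splitting sums into cases. We never split below
$\with$; a pattern $x_1\with x_2$ counts as one variable, whose projections are
$x_1$ and $x_2$. The expressions are built from the variables of the pattern
and $()$, using pairs of both kinds and single-use functions. No variable may
be used twice, except that the two sides of a $\with$ may share variables.
Every such definition gives a single-use function. Indeed, append, discard,
commutativity and associativity let us reorder, regroup and drop tensor
factors; distributivity and $[g_1,g_2]$ give the case splits; and $\circ$,
$\otimes$ and $\langle g_1,g_2\rangle$ build the expressions.

\subsection{Function spaces}

We can now state the result, which is the main theorem of~\cite{bns}.

\begin{theorem}\label{thm:main}
For all linear types $V$ and $W$ there is a linear type $V\Rightarrow W$ and a
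single-use function
\[
\eval\colon(V\Rightarrow W)\otimes V\to W
\]
such that every single-use function $f\colon X\otimes V\to W$ is equal to
$\eval\circ(h\otimes\id)$ for some single-use function
$h\colon X\to(V\Rightarrow W)$.
\end{theorem}

The function $h$ is called a \emph{currying} of $f$. As in~\cite{bns}, it need
not be unique; Appendix~\ref{app:quotient} explains how to make it so.

\section{Derivatives}\label{sec:derivatives}

In this section we prove Theorem~\ref{thm:main}. Say that $V$ \emph{has
function spaces} if the theorem holds for $V$ and all $W$. We show by induction
on $V$ that every type has function spaces. The plan is as follows.
\begin{enumerate}
\item We dispose of $1$, $+$ and $\otimes$, which are routine.
\item For the two remaining cases, $\atoms$ and $\with$, we define a type $DW$
  and its evaluation function.
\item We lift single-use functions $Y\to Z$ to single-use functions $DY\to DZ$,
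  and deduce currying.
\end{enumerate}

We write $\varphi\cdot v$ for $\eval(\varphi,v)$. Suppose that $V$ is already
known to have function spaces, and that an expression $t$ defines a single-use
function of $v\in\sem V$ and some other variables. Then we write
$\lambda v.\,t$ for the result of applying some currying of this function to
the other variables. Thus $\lambda v.\,t$ is a single-use function of the other
variables, and $(\lambda v.\,t)\cdot v=t$.

\subsection{The routine input types}

\begin{lemma}\label{lem:routine}
The type $1$ has function spaces. If $V_1$ and $V_2$ have function spaces, then
so do $V_1+V_2$ and $V_1\otimes V_2$.
\end{lemma}

\begin{proof}
The function space, the evaluation, and the currying $h$ of $f$ are as follows.
\begin{center}\small
\begin{tabular}{llll}
$V$ & $V\Rightarrow W$ & evaluation & $h(x)$\\
\midrule
$1$ & $W$ & $w\cdot()=w$ & $f(x,())$\\
$V_1+V_2$ & $(V_1\Rightarrow W)\with(V_2\Rightarrow W)$
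  & $(\varphi_1\with\varphi_2)\cdot\iota_i(v)=\varphi_i\cdot v$
  & $(\lambda v.\,f(x,\iota_1 v))\with(\lambda v.\,f(x,\iota_2 v))$\\
$V_1\otimes V_2$ & $V_1\Rightarrow(V_2\Rightarrow W)$
  & $\varphi\cdot(v_1,v_2)=(\varphi\cdot v_1)\cdot v_2$
  & $\lambda v_1.\,\lambda v_2.\,f(x,(v_1,v_2))$
\end{tabular}
\end{center}
In each row, substituting the last column into the third one gives
$h(x)\cdot v=f(x,v)$.
\end{proof}

\subsection{The derivative of a type}

For the rest of this section, fix a type $V$ that is either $\atoms$, or
$V_1\with V_2$ where $V_1$ and $V_2$ have function spaces. We begin by listing
the ways in which a value of type $V$ can be consumed.

\begin{definition}[Probes]
The \emph{probes} are the following single-use functions
$d\colon Q\otimes V\to R$.
\begin{center}
\begin{tabular}{lllll}
probe $d$ & available & $Q$ & $R$ & $d(q,v)$\\
\midrule
$\drop$ & always & $1$ & $1$ & $()$\\
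$\eq$ & if $V=\atoms$ & $\atoms$ & $1+1$ & is $q$ equal to $v$?\\
$\pi_1,\pi_2$ & if $V=V_1\with V_2$ & $1$ & $V_i$ & $\pi_i(v)$
\end{tabular}
\end{center}
\end{definition}

In all cases $R$ has function spaces, by Lemma~\ref{lem:routine} or by
assumption. Hence we may use the types $R\Rightarrow W$, and the notation
$\lambda r$ for $r\in\sem R$.

A value that is waiting for $v$ can begin by probing $v$, or it can be $v$
itself, or it can have a known outer constructor with $v$ needed further
inside. This leads to the following definition.

\begin{definition}[Derivative]\label{def:derivative}
By induction on $W$, we define a type $DW$ and a function
$DW\otimes V\to W$, written $(\varphi,v)\mapsto\varphi\cdot v$. The type $DW$
is the sum of those summands below that apply to $W$. The third column gives a
name to each co-projection, which we call a \emph{tag}.
\begin{center}
\begin{tabular}{llll}
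if $W$ is & summand & element $\varphi$ & value $\varphi\cdot v$\\
\midrule
any type & $Q\otimes(R\Rightarrow W)$, for each probe $d$
  & $\ask_d(q,k)$ & $k\cdot d(q,v)$\\
$V$ & $1$ & $\here$ & $v$\\
$W_1+W_2$ & $DW_i$, for $i=1,2$ & $\inj_i(\psi)$ & $\iota_i(\psi\cdot v)$\\
$W_1\with W_2$ & $DW_1\with DW_2$ & $\both(\psi_1\with\psi_2)$
  & $(\psi_1\cdot v)\with(\psi_2\cdot v)$\\
$W_1\otimes W_2$ & $DW_1\otimes W_2$ & $\fst(\psi,w)$ & $(\psi\cdot v,\,w)$\\
$W_1\otimes W_2$ & $W_1\otimes DW_2$ & $\snd(w,\psi)$ & $(w,\,\psi\cdot v)$
\end{tabular}
\end{center}
\end{definition}

The sum is finite and nonempty, so $DW$ is a linear type. The last two columns
form a definition by clauses, so $(\varphi,v)\mapsto\varphi\cdot v$ is
single-use. For instance, the description in Example~\ref{ex:intro} is the
element $\ask_{\eq}(\text{Eve},\,\iota_1(x)\with\iota_2(x))$ of
$D(\atoms+\atoms)$.

We will use two single-use functions derived from $\ask$, namely
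$\const\colon W\to DW$ and, for each probe, $\run_d\colon Q\to DR$:
\begin{align*}
\const(w)&=\ask_{\drop}((),\lambda r.\,w),
  &&\text{so that } \const(w)\cdot v=w;\\
\run_d(q)&=\ask_d(q,\lambda r.\,r),
  &&\text{so that } \run_d(q)\cdot v=d(q,v).
\end{align*}

\subsection{The derivative of a function}

The following lemma says that a single-use function can be applied to a value
that is still waiting for $v$.

\begin{lemma}\label{lem:lift}
For every single-use function $g\colon Y\to Z$ there is a single-use function
$Dg\colon DY\to DZ$ such that
\begin{equation}\label{eq:lift}
Dg(\varphi)\cdot v=g(\varphi\cdot v)
\qquad\text{for all $\varphi\in\sem{DY}$ and $v\in\sem V$.}\tag{$\star$}
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the construction of $g$. The function $Dg$ is defined by
the clauses in Table~\ref{tab:lift}. On inputs that the table does not cover,
we postpone $g$ until the probe has been answered:
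\begin{align}
\ask_d(q,k)&\mapsto\ask_d(q,\ \lambda r.\,g(k\cdot r)),\label{eq:p1}\\
\fst(\ask_d(q,k),y)&\mapsto\ask_d(q,\ \lambda r.\,g(k\cdot r,\,y)),\label{eq:p2}\\
\snd(x,\ask_d(q,k))&\mapsto\ask_d(q,\ \lambda r.\,g(x,\,k\cdot r)).\label{eq:p3}
\end{align}

\begin{table}[ht]
\centering
\begin{tabular}{lr@{\ $\mapsto$\ }l}
\toprule
$g$ & \multicolumn{2}{c}{$Dg$}\\
\midrule
$g_2\circ g_1$ & $\varphi$ & $Dg_2(Dg_1(\varphi))$\\
$\langle g_1,g_2\rangle$ & $\varphi$ & $\both(Dg_1(\varphi)\with Dg_2(\varphi))$\\
co-projection $\iota_i$ & $\varphi$ & $\inj_i(\varphi)$\\
append $1$ & $\varphi$ & $\fst(\varphi,())$\\
constant $a$ & $\varphi$ & $\const(a)$\\
\midrule
$[g_1,g_2]$ & $\inj_i(\varphi)$ & $Dg_i(\varphi)$\\[3pt]
projection $\pi_i$ & $\both(\varphi_1\with\varphi_2)$ & $\varphi_i$\\
 & $\here$ & $\run_{\pi_i}()$\\[3pt]
$g_1\otimes g_2$ & $\fst(\varphi,y)$ & $\fst(Dg_1(\varphi),g_2(y))$\\
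 & $\snd(x,\varphi)$ & $\snd(g_1(x),Dg_2(\varphi))$\\[3pt]
discard & $\fst(\varphi,y)$ & $\varphi$\\
 & $\snd(x,\varphi)$ & $\const(x)$\\[3pt]
commutativity & $\fst(\varphi,y)$ & $\snd(y,\varphi)$\\
 & $\snd(x,\varphi)$ & $\fst(\varphi,x)$\\
\midrule
associativity & $\fst(\fst(\varphi,y),z)$ & $\fst(\varphi,(y,z))$\\
 & $\fst(\snd(x,\varphi),z)$ & $\snd(x,\fst(\varphi,z))$\\
 & $\snd((x,y),\varphi)$ & $\snd(x,\snd(y,\varphi))$\\[3pt]
distributivity & $\fst(\varphi,\iota_i(y))$ & $\inj_i(\fst(\varphi,y))$\\
 & $\snd(x,\inj_i(\varphi))$ & $\inj_i(\snd(x,\varphi))$\\[3pt]
equality test & $\fst(\here,a)$ & $\run_{\eq}(a)$\\
 & $\snd(a,\here)$ & $\run_{\eq}(a)$\\
\bottomrule
\end{tabular}
\caption{The derivatives of the generators. A clause that mentions $\here$ is
present only if this tag exists in the relevant type, and in that case the
probe that it uses is available.}\label{tab:lift}
\end{table}

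\emph{All inputs are covered.} Since $V$ is neither a sum nor a tensor, the
tags other than $\ask$ are: $\inj_i$ for a sum; $\fst$ and $\snd$ for a tensor;
$\both$ and possibly $\here$ for a $\with$; and possibly $\here$ for $\atoms$.
The first block of the table does not inspect its input. The second block
inspects the outermost tag, and misses only the case~\eqref{eq:p1}. The third
block also inspects a tag directly below $\fst$ or $\snd$. Apart
from~\eqref{eq:p1}, it misses only~\eqref{eq:p2} for associativity,
\eqref{eq:p3} for distributivity, and both of these for the equality test.

\emph{The function $Dg$ is single-use.} No clause uses a variable twice, except
for the clause for $\langle g_1,g_2\rangle$, where the two uses are on the two
sides of a $\with$. The functions $Dg_1$ and $Dg_2$ are single-use by
induction. The abstractions $\lambda r$ are legitimate because $g$ is
single-use and $R$ has function spaces.

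\emph{Equation~\eqref{eq:lift} holds.} In~\eqref{eq:p1}, both sides
of~\eqref{eq:lift} are equal to $g(k\cdot d(q,v))$. In~\eqref{eq:p2}
and~\eqref{eq:p3}, they are equal to $g(k\cdot d(q,v),y)$ and
$g(x,k\cdot d(q,v))$, respectively. For a clause in the table, apply both of
its sides to $v$. By Definition~\ref{def:derivative}, this turns $\fst$, $\snd$
and $\both$ into pairs, $\inj_i$ into $\iota_i$, $\here$ into $v$, and
$\varphi$ into $\varphi\cdot v$. It turns $\const(x)$ into $x$ and $\run_d(q)$
into $d(q,v)$, and by induction it turns $Dg_i(\varphi)$ into
$g_i(\varphi\cdot v)$. In every row, the result is an instance of the
definition of $g$ from Table~\ref{tab:primes}. For example, the second clause
for distributivity becomes
$(x,\iota_i(\varphi\cdot v))\mapsto\iota_i(x,\varphi\cdot v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $V$. By Lemma~\ref{lem:routine}, we may assume that $V$ is
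$\atoms$ or $V_1\with V_2$, and in the second case $V_1$ and $V_2$ have
function spaces by induction. Define $V\Rightarrow W$ to be $DW$, with the
evaluation from Definition~\ref{def:derivative}. For a single-use function
$f\colon X\otimes V\to W$, let
\[
h(x)=Df(\snd(x,\here)).
\]
This function is single-use, and by~\eqref{eq:lift} we have
$h(x)\cdot v=f(\snd(x,\here)\cdot v)=f(x,v)$.
\end{proof}

\section{Beyond equality}\label{sec:beyond}

Suppose now that $\atoms$ is a nonempty relational structure.
Following~\cite{bns}, we add a prime function $\atoms^n\to1+1$ for each
$n$-ary relation, where the power is taken with respect to $\otimes$. The proof
above needs only a new probe and a new row in Table~\ref{tab:lift}, and it
shows that one function space is responsible for all others.

\begin{theorem}\label{thm:relational}
Theorem~\ref{thm:main} holds over every relational structure with a finite
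vocabulary. Over an arbitrary relational structure, it holds if and only if it
holds for $V=\atoms$ and $W=1+1$.
\end{theorem}

The proof is in Appendix~\ref{app:relational}. In~\cite[Section~4]{bns},
function spaces are claimed under the weaker assumption that there are finitely
many relations of each arity. This is not enough, because a single input atom
can be tested together with any number of constants. A counterexample is given
in Appendix~\ref{app:counter}.

\appendix

\section{A quotient construction}\label{app:quotient}

To make currying unique, \cite{bns} uses partial equivalence relations,
i.e.~relations that are symmetric and transitive. We check that this standard
construction applies to our function spaces, for atoms with equality only. An
object of the \emph{quotiented category} is a type $X$ with a partial
equivalence relation $\sim$ on $\sem X$ that is equivariant, i.e.~invariant
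under permutations of the atoms. A morphism is a single-use function that
preserves $\sim$, where $f$ and $f'$ are identified if $f(x)\sim f'(x)$
whenever $x\sim x$. On a tensor product, $\sim$ is defined coordinatewise.

\begin{corollary}
The quotiented category is symmetric monoidal closed with respect to $\otimes$.
\end{corollary}

\begin{proof}
The symmetric monoidal structure is inherited from sets. On $V\Rightarrow W$,
let $\varphi\sim\psi$ if $\varphi\cdot v\sim\psi\cdot v'$ for all $v\sim v'$.
This is a partial equivalence relation, and it makes $\eval$ a morphism. It is
equivariant, because our $\eval$ is defined without constants. Let
$f\colon X\otimes V\to W$ be a morphism, and let $h$ be a currying of $f$. If
$x\sim x'$ and $v\sim v'$, then
$h(x)\cdot v=f(x,v)\sim f(x',v')=h(x')\cdot v'$, so $h$ is a morphism. Let $h'$
be any morphism such that $\eval\circ(h'\otimes\id)$ is identified with $f$. If
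$x\sim x$ and $v\sim v'$, then $h(x)\cdot v=f(x,v)\sim f(x,v')\sim
h'(x)\cdot v'$. Hence $h$ and $h'$ are identified.
\end{proof}

\section{Beyond equality}\label{app:relational}

\begin{proof}[Proof of Theorem~\ref{thm:relational}]
By a \emph{test} we mean a prime $T\colon\atoms^n\to1+1$ that comes from a
relation or from equality. We may assume $n\geq1$, since a test of arity $0$ is
a co-projection. For $1\le i\le n$, let
$T_i\colon\atoms^{n-1}\otimes\atoms\to1+1$ be $T$ with its $i$-th argument
moved to the end. Suppose that there is a single-use function
$e\colon Q\otimes\atoms\to1+1$ such that every $T_i$ factors as
\[
T_i=e\circ(s_{T,i}\otimes\id)
\qquad\text{for some single-use $s_{T,i}\colon\atoms^{n-1}\to Q$.}
\]
If the vocabulary is finite, then such an $e$ exists: let $Q$ be the sum of the
types $\atoms^{n-1}$ over all pairs $(T,i)$, and let $e$ apply $T_i$ on the
corresponding summand. If the function space $\atoms\Rightarrow(1+1)$ exists,
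then we can take $e=\eval$. It is therefore enough to derive
Theorem~\ref{thm:main} from the existence of $e$.

We repeat Section~\ref{sec:derivatives}, with $e$ in place of the probe $\eq$.
The only thing that changes is the definition of $DT$ for a test $T$ in
Lemma~\ref{lem:lift}. Splitting $\varphi\in\sem{D(\atoms^n)}$ into finitely
many cases, we can write it as a nest of tags $\fst$ and $\snd$ around either
$\ask_d(q,k)$ or $\here$. In the first case, let $t$ be the tuple obtained from
$\varphi$ by erasing the tags $\fst$ and $\snd$ and replacing $\ask_d(q,k)$
with $k\cdot r$, and put $DT(\varphi)=\ask_d(q,\lambda r.\,T(t))$. In the second
case, $V=\atoms$ and $\here$ stands at some coordinate $i$. Let $\bar a$ be the
other $n-1$ coordinates, and put $DT(\varphi)=\run_e(s_{T,i}(\bar a))$. Both
clauses are single-use. In the first one, both sides of~\eqref{eq:lift} are
$T(t)$ with $r=d(q,v)$, and in the second one they are $T_i(\bar a,v)$.
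\end{proof}

\section{Two extensions without function spaces}\label{app:counter}

Here we justify the two corrections mentioned in the introduction; nothing in
the proofs above depends on this appendix. The atoms are again a countably
infinite set. For a finite set $F$ of atoms, let $\chi_F\colon\atoms\to1+1$ be
its characteristic function.

\begin{lemma}\label{lem:obstruction}
Extend Definition~\ref{def:single-use} with some prime functions that commute
with all permutations of the atoms. If every $\chi_F$ belongs to the extended
class, then Theorem~\ref{thm:main} fails for this class, with $V=\atoms$ and
$W=1+1$.
\end{lemma}

\begin{proof}
Suppose that the function space exists. Let $S$ be the finite set of constants
in some expression for $\eval$, so that $\eval$ commutes with all permutations
that fix $S$ pointwise. Let $m$ be the number of occurrences of $\atoms$ in the
type $\atoms\Rightarrow(1+1)$. An element $\varphi$ of this type contains at
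most $m$ atoms. Swapping two atoms that occur in neither $S$ nor $\varphi$, we
see that $v\mapsto\varphi\cdot v$ is constant outside a set of at most $|S|+m$
atoms. By currying with $X=1$, every $\chi_F$ has the form
$v\mapsto\varphi\cdot v$. This is a contradiction when $|F|>|S|+m$.
\end{proof}

\begin{example}[The misprinted distributive law]
Add the prime $X\with(Y+Z)\to(X\with Y)+(X\with Z)$ that maps
$x\with\iota_i(y)$ to $\iota_i(x\with y)$. For an atom $a$, the composition
\[
\atoms\xrightarrow{\ \langle\id,\chi_{\{a\}}\rangle\ }\atoms\with(1+1)
\longrightarrow(\atoms\with1)+(\atoms\with1)
\xrightarrow{\ \pi_1+\pi_1\ }\atoms+\atoms
\]
compares its input with $a$ and keeps the input. Following it by
$[\text{true},\chi_F]$ gives $\chi_{F\cup\{a\}}$. By induction, every $\chi_F$
is in the class, and Lemma~\ref{lem:obstruction} applies.
\end{example}

\begin{example}[One relation of each arity]
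For each $n\geq1$, add the relation ``$v\in\{a_1,\ldots,a_n\}$'' of arity
$n+1$. Substituting constants for $a_1,\ldots,a_n$ gives $\chi_F$ for every
nonempty finite $F$, while $\chi_\emptyset$ is constant. Again,
Lemma~\ref{lem:obstruction} applies.
\end{example}

\end{document}
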